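\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[textwidth=15.7cm,textheight=22.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\W}{\dot W^{1,p}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Traces of Sobolev maps]{A short proof of the quantitative characterization of traces of Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
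Mazowiecka and Van Schaftingen characterized the traces of maps in $\W(\M,\N)$ by a summable density on $\partial\M$ that bounds the energy of extensions to $\lfloor p\rfloor$--dimensional complexes. We give a short proof, on the half-space and on compact manifolds, based on a covering argument and a single projection. The half-space theorem contains a dilation parameter $\lambda$ and was stated for every $\lambda>1$. We prove it for every $\lambda>2$ and show that it is false for $\lambda\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be either the closed half-space $\overline{\R}{}^m_+=\R^{m-1}\times[0,\infty)$ or a compact $m$--dimensional Riemannian manifold with non-empty boundary, and let $\N\subset\R^\nu$ be a compact submanifold. For $1<p<m$, the space $\W(\M,\N)$ consists of the weakly differentiable maps $U\colon\M\to\N$ with $DU\in L^p$. By Gagliardo's theorem \cite{Gag}, their traces belong to $\dot W^{1-1/p,p}(\partial\M,\N)$.

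A map in the latter space need not be a trace. There are \emph{topological obstructions} \cite{HL,BD} and \emph{analytical obstructions} \cite{Bet,MiVS}, and the manifolds for which none occurs have been determined by Van Schaftingen \cite{VS1}. For general targets, Isobe \cite{Iso} described the traces through a Ginzburg--Landau relaxation. Mazowiecka and Van Schaftingen \cite{MVS} then found an intrinsic description by extensions to low-dimensional complexes, which was later used in \cite{VS2}. Our purpose is to give a simpler proof of their result.

We first recall the terminology. Throughout, $k=\lfloor p\rfloor$, and $u\colon\partial\M\to\N$ is Borel--measurable and defined everywhere. A \emph{path} consists of a finite homogeneous $k$--dimensional simplicial complex $\Sigma$, a $(k-1)$--dimensional subcomplex $\Sigma_0$, and a Lipschitz map $\sigma\colon\Sigma\to\M$ with $\sigma(\Sigma_0)\subset\partial\M$. Simplices are equilateral with unit edges. We write $d^\Sigma$ for the resulting geodesic distance, $B_r(z)$ for its open balls, and $d_0$ for the distance to $\Sigma_0$. Measures are $k$--dimensional on $\Sigma$ and $(k-1)$--dimensional on $\Sigma_0$. A Sobolev map on a $k$--dimensional complex is a map that is $W^{1,p}$ on each $k$--cell and whose traces agree on common $(k-1)$--faces. Given $\lambda>0$, let
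\begin{equation}\label{eq:gamma}
 \gamma^\lambda_{\Sigma_0,\Sigma}=\sup_{z\in\Sigma_0,\ \delta>0}\frac{|B_{\lambda\delta}(z)|}{\delta\,|\Sigma_0\cap B_\delta(z)|}.
\end{equation}
We say that $w\colon\partial\M\to[0,\infty]$ \emph{controls} the path if either $\int_{\Sigma_0}w\circ\sigma=\infty$, or there is $V\in\W(\Sigma,\N)$ such that
\begin{equation}\label{eq:control}
 \tr_{\Sigma_0}V=u\circ\sigma|_{\Sigma_0}
 \qquad\text{and}\qquad
 \int_\Sigma|DV|^p\le\gamma^\lambda_{\Sigma_0,\Sigma}\,|\sigma|_{\Lip}^{p-1}\int_{\Sigma_0}w\circ\sigma .
\end{equation}
Finally, $\Cc^\kappa_+$ is the set of points of $\overline{\R}{}^m_+$ with at least $m-k$ coordinates in $\kappa(\Z+\frac12)$, and $\Cc^\kappa_0=\Cc^\kappa_+\cap\partial\R^m_+$. These are the cubical skeletons $\Cc_+^{\kappa,\lfloor p\rfloor}$ and $\Cc_0^{\kappa,\lfloor p-1\rfloor}$ of \cite{MVS}. We identify $\partial\R^m_+$ with $\R^{m-1}$.

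\begin{theorem}\label{th:half}
Let $\M=\overline{\R}{}^m_+$, $1<p<m$ and $\lambda>2$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $u$ is the trace of a map $U\in\W(\R^m_+,\N)$.
\item Some summable Borel function $w\colon\partial\R^m_+\to[0,\infty]$ controls every path.
\item There are $\theta>0$, positive numbers $\kappa_i\to0$ and measurable sets $H_i\subset[0,\kappa_i]^{m-1}$ with $\liminf_{i}|H_i|/\kappa_i^{m-1}>0$ such that, for each $h\in H_i$, the restriction of $u$ to $\Cc^{\kappa_i}_0+h$ is the trace of a map $V\in\W(\Cc^{\kappa_i}_++h,\N)$ with
\[
 \kappa_i^{m-k}\int_{\Cc^{\kappa_i}_++h}|DV|^p\le\theta .
\]
\end{enumerate}
The implications (ii)$\implies$(iii)$\implies$(i) hold for every $\lambda>0$.
\end{theorem}

This is \cite[Theorem 1.1]{MVS}, except that it is stated there for every $\lambda>1$. Theorem~\ref{th:sharp} below shows that this change is unavoidable. The statement on manifolds \cite[Theorem 1.2]{MVS} only asserts the existence of suitable $\lambda$ and $\delta$, so it is contained in the next result.

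\begin{theorem}\label{th:global}
Let $\M$ be compact and $1<p<m$. There is $\delta_0>0$ such that, for all $\delta\ge\delta_0$ and $\lambda>2$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $u$ is the trace of a map $U\in\W(\M,\N)$.
\item Some summable Borel function $w\colon\partial\M\to[0,\infty]$ controls every path that satisfies $|\sigma|_{\Lip}\sup_\Sigma d_0\le\delta$.
\end{enumerate}
\end{theorem}

In both theorems, the proof shows that the infima of $\int|DU|^p$ and of $\int w$ are comparable.

\begin{theorem}\label{th:sharp}
Let $1<p<m$ and $0<\lambda\le2$. If $u$ satisfies (ii) in Theorem~\ref{th:half}, then $u$ is constant almost everywhere.
\end{theorem}

Non-constant traces exist as soon as $\dim\N\ge1$, so \cite[Theorem 1.1]{MVS} is false for $1<\lambda\le2$. The faulty step is inequality (2.9) in the proof of \cite[Lemma 2.2]{MVS} (arXiv numbering). It compares balls with different centers, whereas \eqref{eq:gamma} only compares concentric ones. If \eqref{eq:gamma} is modified to allow different centers, our proof covers every $\lambda>1$; see Remark~\ref{rem:two}.

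The plan of our proof is that of \cite{MVS}: push paths into the interior at random, test (ii) on generic skeletons, and extend homogeneously. The perturbation \eqref{eq:push} and the kernel in \eqref{eq:w} also come from there. The simplifications are the following.
\begin{itemize}
\item The integration lemma \cite[Lemma 2.2]{MVS} is replaced by a three-line covering argument (Lemma~\ref{le:cover}), which also produces the sharp threshold $\lambda=2$.
\item We never prove that $U$ composed with a path is a Sobolev map, nor that approximations converge strongly on it. A dominated sequence and weak compactness suffice.
\item The induction on the dimension of the skeletons is replaced by one projection in barycentric coordinates (Lemma~\ref{le:proj}).
\item These tools apply directly on a manifold. The isometric embedding into a half-space, the localized versions of the half-space results and the slicing back to $\M$ all disappear.
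\end{itemize}
The ingredients are classical. The covering is of Vitali type; compare \cite[Lemma 2.4]{Mal} for doubling measures. Encoding exceptional sets in a summable function goes back to Fuglede \cite{Fug}; see also \cite{BPVS}. Generic skeletons and homogeneous extensions are used in \cite{Whi,HaL}. The averaging in Section~\ref{ss:31} is taken, as in \cite{MVS}, from Brezis and Mironescu \cite[Lemma 4.1]{BM}.

Theorems \ref{th:half}, \ref{th:global} and \ref{th:sharp} are proved in Sections \ref{s:half}, \ref{s:global} and \ref{s:sharp} respectively.

\section{The half-space case}\label{s:half}

The tools of this section are stated so that they also apply to a compact $\M$, which we may assume connected. The positive constants $C$ and $c$ depend only on $m$, $p$, $\lambda$, $\M$ and the parameters $A$ and $\Lambda$ introduced below. We write $\gamma$ for $\gamma^\lambda_{\Sigma_0,\Sigma}$. All three implications end with the same standard fact.

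\begin{lemma}\label{le:limit}
Let $X$ be $\M$ or a locally finite homogeneous complex, and let $X_0$ be $\partial\M$ or a union of faces of codimension one. Let $V_j\colon X\to\R^\nu$ be uniformly bounded Sobolev maps with $\int|DV_j|^p\le E$. Assume that $\dist(V_j,\N)\to0$ almost everywhere and that $\tr_{X_0}V_j\to v$ in $L^1_{\mathrm{loc}}$. Then $v$ is the trace of some $V\in\W(X,\N)$ with $\int|DV|^p\le E$. The same holds if the $V_j$ are only defined on sets that eventually contain each bounded subset of $X$.
\end{lemma}

\begin{proof}
Since $p>1$, a subsequence converges weakly in $W^{1,p}$ on bounded sets and, by Rellich's theorem, almost everywhere. Traces are weakly continuous and the energy is weakly lower semicontinuous.
\end{proof}

\subsection{From an extension to paths}\label{ss:12}

We prove that (i) implies (ii). Write $L=|\sigma|_{\Lip}$. It is enough to consider \emph{reduced} paths, for which $L>0$, the complex $\Sigma_0$ is homogeneous, and every component of $\Sigma$ meets $\Sigma_0$. Indeed, $V$ can be taken locally constant if $L=0$, and constant on the components that miss $\Sigma_0$. If $\Sigma_0$ is not homogeneous, then $\gamma=\infty$ and only the existence of $V$ is at stake, so we may replace $\Sigma_0$ by the union of its $(k-1)$--simplices. For a reduced path $\gamma<\infty$, since the two measures in \eqref{eq:gamma} are of order $\delta^k$ and $\delta^{k-1}$ for small $\delta$.

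Let $d$ be the distance in $\M$ and $\rho=\dist(\cdot,\partial\M)$. An \emph{$A$--spreading} of a reduced path is a family of maps $\sigma_\xi\colon\Sigma\to\M$, depending continuously on $\xi$ in a cube or a ball $Q$, with two properties:
\begin{enumerate}[label=(S\arabic*)]
\item $\sigma_\xi=\sigma$ on $\Sigma_0$ and $|\sigma_\xi|_{\Lip}\le AL$.
\item If $y\in\Sigma\setminus\Sigma_0$ and $\tau=Ld_0(y)$, then $\rho(\sigma_\xi(y))\ge\tau/A$ and, for every Borel $F\ge0$,
\[
 \fint_QF(\sigma_\xi(y))\dif\xi\le\frac{A}{\tau^m}\int_\M F.
\]
\end{enumerate}
In the half-space, every reduced path has the $(m+2)$--spreading
\begin{equation}\label{eq:push}
 \sigma_\xi=\sigma+Ld_0\,\xi,\qquad \xi\in Q=(0,1)^{m-1}\times(1,2).
\end{equation}
The implication is therefore a consequence of the following proposition.

\begin{proposition}\label{pr:nec}
Let $\lambda>2$ and let $U\in\W(\M,\N)$ have trace $u$. There is a Borel function $w_0\colon\partial\M\to[0,\infty]$ with $\int w_0\le C\int|DU|^p$ such that, for each $A\ge1$, a multiple $C_Aw_0$ controls all reduced paths that have an $A$--spreading. The constant $C_A$ does not depend on $U$.
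\end{proposition}

The number $\gamma$ enters only through the next lemma, in which $Z^r=\{y\in\Sigma: d^\Sigma(y,Z)<r\}$.

\begin{lemma}\label{le:cover}
If $\lambda>2$, $\delta>0$ and $Z\subset\Sigma_0$, then $|Z^{(\lambda-2)\delta}|\le\gamma\delta\,|\Sigma_0\cap Z^\delta|$.
\end{lemma}

\begin{proof}
Take a maximal family of points $z_i\in Z$ at mutual distances at least $2\delta$. The balls $B_{2\delta}(z_i)$ cover $Z$, so the balls $B_{\lambda\delta}(z_i)$ cover $Z^{(\lambda-2)\delta}$. The balls $B_\delta(z_i)$ are disjoint and lie in $Z^\delta$. Now sum the inequalities $|B_{\lambda\delta}(z_i)|\le\gamma\delta|\Sigma_0\cap B_\delta(z_i)|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nec}]
By mollification, choose uniformly bounded maps $U_j\in C^\infty(\M,\R^\nu)$ such that $U_j\to U$ almost everywhere in $\M$, $U_j\to u$ almost everywhere on $\partial\M$, and $\sum_j\|DU_j-DU\|_{L^p}\le\|DU\|_{L^p}$. Let $F=\sup_j|DU_j|^p$ at the points where $\dist(U_j,\N)\to0$, and $F=\infty$ on the remaining null set. Then $\int F\le2^p\int|DU|^p$. For $a\in\partial\M$, set
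\begin{equation}\label{eq:w}
 w_0(a)=\int_\M\frac{\rho(x)F(x)}{d(x,a)^m}\dif x\quad\text{if } U_j(a)\to u(a),
 \qquad w_0(a)=\infty\quad\text{otherwise}.
\end{equation}
A ball of radius $r$ meets $\partial\M$ in a set of measure at most $Cr^{m-1}$. Hence $\int_{\partial\M}d(x,a)^{-m}\dif a\le C/\rho(x)$, and $\int w_0\le C\int F$.

Consider a path with an $A$--spreading and with $\int_{\Sigma_0}w_0\circ\sigma<\infty$. For $x\in\M$, put
\[
 Z_x=\{z\in\Sigma_0: d(x,\sigma(z))\le A^2\rho(x)\},\qquad E_x=(Z_x)^{2A\rho(x)/L}.
\]
Let $y\in\Sigma\setminus\Sigma_0$, let $z\in\Sigma_0$ be a point nearest to $y$, and let $\tau=Ld_0(y)$. By (S1) and (S2), each point $x=\sigma_\xi(y)$ satisfies
\[
 \tau/A\le\rho(x)\le d(x,\sigma(z))\le A\tau .
\]
Thus $z\in Z_x$, $y\in E_x$ and $1/\tau\le A/\rho(x)$. Applying (S2) to $F$ restricted to the points $x$ with the last two properties, we get
\begin{equation}\label{eq:density}
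 \fint_QF(\sigma_\xi(y))\dif\xi\le A^{m+1}\int_\M\frac{F(x)}{\rho(x)^m}\,\mathbf 1_{E_x}(y)\dif x .
\end{equation}
Lemma~\ref{le:cover}, with $(\lambda-2)\delta=2A\rho(x)/L$, gives
\[
 |E_x|\le\frac{C\gamma\rho(x)}{L}\,\bigl|\{z\in\Sigma_0:d(x,\sigma(z))\le C\rho(x)\}\bigr|
 \le\frac{C\gamma}{L}\int_{\Sigma_0}\frac{\rho(x)^{m+1}}{d(x,\sigma(z))^m}\dif z .
\]
Integrating \eqref{eq:density} over $y$, we find a $\xi\in Q$ such that
\[
 \int_\Sigma F\circ\sigma_\xi\le\frac{C\gamma}{L}\int_{\Sigma_0}w_0\circ\sigma<\infty .
\]
The Lipschitz maps $V_j=U_j\circ\sigma_\xi$ satisfy $|DV_j|^p\le CL^pF\circ\sigma_\xi$. Since $F\circ\sigma_\xi$ and $w_0\circ\sigma$ are finite almost everywhere, $\dist(V_j,\N)\to0$ almost everywhere on $\Sigma$ and $V_j\to u\circ\sigma$ almost everywhere on $\Sigma_0$. Lemma~\ref{le:limit} provides $V$.
\end{proof}

\subsection{From paths to cubications}\label{ss:23}

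We prove that (ii) implies (iii). The same triangulation will serve here and in Section~\ref{ss:31}.

A triangulation of an $m$--dimensional manifold $X$ with boundary is \emph{colored} if each $m$--simplex has one vertex of each of the colors $0,\dots,m$, and no vertex on $\partial X$ has color $m$. Its \emph{mesh} is the union of the simplices all of whose vertices have colors at least $m-k$. Each $m$--simplex $T$ contains exactly one $k$--simplex $T'$ of the mesh, and each $(m-1)$--simplex of $\partial X$ contains exactly one $(k-1)$--simplex of the mesh.

The triangulation has \emph{size} $\kappa$ if the map from its equilateral realization onto $X$ multiplies distances by factors between $\kappa/\Lambda$ and $\Lambda\kappa$, where $\Lambda$ is fixed. By comparison of volumes, a ball of radius $r\kappa$ with $r\ge1$ then meets at most $Cr^m$ simplices.

The \emph{standard triangulation} of $\overline{\R}{}^m_+$ comes from the barycentric subdivision of the unit cubes centered on $\Z^m$. Its simplices are obtained from $\{0\le x_1\le\dots\le x_m\le\frac12\}$ by permutations, sign changes and integer translations. The color of a vertex is its number of non-integer coordinates. This triangulation is colored, has size $1$, and its mesh is $\Cc^1_+$.

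\begin{lemma}\label{le:gamma}
Let $X=[-1,1]^{m-1}\times[0,1]$ and $\Gamma=[-1,1]^{m-1}\times\{0\}$, or let $X=\M$ be compact and $\Gamma=\partial\M$. Let $\Sigma$ be the mesh of a colored triangulation of $X$ of size $1/n$, $n\ge1$, in which $\Gamma$ is a subcomplex, and let $\Sigma_0=\Sigma\cap\Gamma$. Then, in the equilateral realization, $\gamma^\lambda_{\Sigma_0,\Sigma}\le C$ and $d_0\le Cn$.
\end{lemma}

\begin{proof}
Points $y,y'\in\Sigma$ can be joined by a chain of at most $C(1+n\,d(y,y'))$ simplices of dimension $m$ in which consecutive ones share an $(m-1)$--face. To see this, follow a shortest curve in $X$ and go around the faces of lower dimension, which is possible because $X$ is a manifold. For consecutive $T_1$ and $T_2$, the simplices $T_1'$ and $T_2'$ share at least $k\ge1$ vertices. Therefore
\[
 c\,n\,d(y,y')\le d^\Sigma(y,y')\le C(1+n\,d(y,y')),
\]
and in particular $d_0\le Cn$. Let $z\in\Sigma_0$. For $\delta$ above a suitable constant, counting the simplices of $X$ and of $\Gamma$ in the corresponding balls of $X$ gives
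\[
 |B_{\lambda\delta}(z)|\le C\min(\delta,n)^m,\qquad |\Sigma_0\cap B_\delta(z)|\ge c\min(\delta,n)^{m-1}.
\]
For the remaining $\delta$, these measures are at most $C\delta^k$ and at least $c\delta^{k-1}$ respectively.
\end{proof}

\begin{proof}[Proof of (ii)$\implies$(iii)]
Fix $\kappa>0$ and let $e(h)=\kappa^{m-k}\int_{\Cc^\kappa_0+h}w$. By Fubini's theorem, the mean of $e$ over $[0,\kappa]^{m-1}$ is $\binom{m-1}{k-1}\int w$. The set $H$ on which $e$ is at most twice its mean fills at least half of this cube.

Let $h\in H$ and $n\ge1$. Apply (ii) to $\Sigma=\Cc^1_+\cap[-n,n]^m$, $\Sigma_0=\Sigma\cap\partial\R^m_+$ and $\sigma(y)=\kappa y+h$. We have $|\sigma|_{\Lip}\le C\kappa$, and $\gamma\le C$ by Lemma~\ref{le:gamma} after rescaling by $1/n$. We obtain a map on $\Sigma$ with energy at most $C\kappa^{p-m}e(h)$. Its composition $V_n$ with $\sigma^{-1}$ has trace $u$ and satisfies
\[
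 \kappa^{m-k}\int_{\sigma(\Sigma)}|DV_n|^p\le Ce(h)\le C\int_{\partial\R^m_+}w .
\]
Letting $n\to\infty$, Lemma~\ref{le:limit} gives the map $V$ required in (iii), with $\theta$ independent of $\kappa$.
\end{proof}

\subsection{From cubications to an extension}\label{ss:31}

We prove that (iii) implies (i). In a colored triangulation, each $m$--simplex $T$ is the join of $T'$ and the opposite face $T^*$, which has dimension $m-k-1\ge0$. We define the projection $P$ onto the mesh by
\[
 P\bigl(ty+(1-t)y^*\bigr)=y,\qquad y\in T',\quad y^*\in T^*,\quad 0<t\le1 .
\]
These formulas agree on common faces. Since $\dim T^*\le m-2$, the map $P$ is defined almost everywhere on every $(m-1)$--face.

\begin{lemma}\label{le:proj}
Let $S\subset\M$ be the mesh of a colored triangulation of size $\kappa$, and let $V\in\W(S,\N)$. Then $V\circ P\in\W(\M,\N)$, its trace on $\partial\M$ is $(\tr_{S\cap\partial\M}V)\circ P$, and
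\[
 \int_\M|D(V\circ P)|^p\le C\kappa^{m-k}\int_S|DV|^p .
\]
\end{lemma}

\begin{proof}
By scaling, we can compute in an equilateral simplex $T$. There $|DP|\le C/t$, and the volume element is a constant times $t^k(1-t)^{m-k-1}\dif t\dif y\dif y^*$. Since $p<k+1$, every $f\in C^1(T',\R^\nu)$ satisfies
\[
 \int_T|f\circ P|^p\le C\int_{T'}|f|^p,\qquad
 \int_T|D(f\circ P)|^p\le C\int_0^1t^{k-p}\dif t\int_{T'}|Df|^p\le C\int_{T'}|Df|^p .
\]
As $f\circ P$ is continuous outside $T^*$, its trace on $\partial T$ is its restriction.

Each $(m-1)$--face of $T$ is mapped by $P$ onto $T'$ or onto a $(k-1)$--face of $T'$, and null sets have null preimages. Approximate $V$ in $W^{1,p}(T')$ by smooth maps that converge almost everywhere on $T'$ and on $\partial T'$. We find that the estimates hold for $f=V$, and that the trace of $V\circ P$ on the face is $V\circ P$ in the first case and $(\tr V)\circ P$ in the second.

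The traces from the two sides of an interior face thus agree, so $V\circ P$ is weakly differentiable on $\M$. A face in $\partial\M$ lacks the color $m$ and falls under the second case. It remains to sum over $T$; each $T'$ lies in a bounded number of $m$--simplices.
\end{proof}

\begin{proof}[Proof of (iii)$\implies$(i)]
Let $\kappa=\kappa_i$ and $h\in H_i$. Apply Lemma~\ref{le:proj} to the standard triangulation, dilated by $\kappa$ and translated by $h$. We get $U_{i,h}\in\W(\R^m_+,\N)$ with energy at most $C\theta$. Its trace is $x\mapsto u(x+\psi(x-h))$, where $\psi(x)=\kappa P(x/\kappa)-x$ is $\kappa\Z^{m-1}$--periodic and $|\psi|\le\sqrt m\,\kappa$. Let
\[
 r_i(h)=\int_{\R^{m-1}}|u(x+\psi(x-h))-u(x)|\,e^{-|x|}\dif x .
\]
For each $x$, substitute $s=x-h$ and use periodicity. This gives
\[
 \fint_{[0,\kappa]^{m-1}}r_i(h)\dif h=\fint_{[0,\kappa]^{m-1}}\int_{\R^{m-1}}|u(x+\psi(s))-u(x)|\,e^{-|x|}\dif x\dif s .
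\]
The right-hand side tends to $0$ as $i\to\infty$, because $u$ is bounded and translations are continuous in $L^1_{\mathrm{loc}}$. Since $\liminf_i|H_i|/\kappa_i^{m-1}>0$, we can choose $h_i\in H_i$ with $r_i(h_i)\to0$. Lemma~\ref{le:limit}, applied to $U_{i,h_i}$, gives $U$ with $\int|DU|^p\le C\theta$.
\end{proof}

This completes the proof of Theorem~\ref{th:half}.

\section{The case of compact manifolds}\label{s:global}

To prove Theorem~\ref{th:global}, we only need substitutes for the translations used above.

\begin{proof}[Proof of Theorem~\ref{th:global}]
\textsc{Necessity.} Regard $\M$ as a domain in a closed manifold $\M'$ isometrically embedded in some $\R^\mu$, and let $\Pi$ be the nearest-point projection onto $\M'$. Choose $f\in C^\infty(\M')$ with $\M=\{f\ge0\}$, $\partial\M=\{f=0\}$ and $|\nabla f|=1$ on $\partial\M$. For $x\in\M$, small $t\ge0$ and $\xi$ in the ball $Q=\{|\xi|\le\frac14\}\subset\R^\mu$, let
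\[
 \Phi_\xi(x,t)=\Pi\bigl(x+t(\nabla f(x)+\xi)\bigr).
\]
Then $f(\Phi_\xi(x,t))=f(x)+t\,\nabla f(x)\cdot(\nabla f(x)+\xi)+O(t^2)$. The coefficient of $t$ is at least $\frac18$ where $|\nabla f|\ge\frac12$, and $f\ge c$ on the rest of $\M$. Hence there is $t_0>0$ such that $\Phi_\xi(x,t)\in\M$ and $\rho(\Phi_\xi(x,t))\ge ct$ for $t\le t_0$.

The map $\Pi$ is a submersion, and its fibers meet a ball of radius $t/4$ in sets of measure at most $Ct^{\mu-m}$. The coarea formula therefore gives $\fint_QF(\Phi_\xi(x,t))\dif\xi\le Ct^{-m}\int_\M F$. Consequently, if a reduced path satisfies $Ld_0\le\delta$, then
\[
 \sigma_\xi=\Phi_\xi(\sigma,\,t_0Ld_0/\delta)
\]
is an $A$--spreading, with $A$ depending only on $\M$ and $\delta$. Proposition~\ref{pr:nec} gives (ii). (Reducing a non-homogeneous $\Sigma_0$ may increase $d_0$, and hence $A$. This is harmless, as no estimate is then required and $w_0$ does not depend on $A$.)

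\textsc{Sufficiency.} Fix a smooth triangulation of $\M$ \cite[Theorem 10.6]{Mun} and order its vertices. The edgewise subdivision of order $n$ \cite{EG} cuts each $m$--simplex into $n^m$ simplices, compatibly along faces. After dilation by $n$, these belong to finitely many congruence classes, independent of $n$. Subdivide barycentrically, and color each barycenter by the dimension of its simplex. We obtain colored triangulations of size $1/n$. Let $\Sigma^n$ be their meshes, $\Sigma^n_0=\Sigma^n\cap\partial\M$, and let $P_n$ be the projections.

Choose finitely many smooth vector fields $X_i$ on $\M$ that are tangent to $\partial\M$ and span each tangent space of $\partial\M$. Let $\phi_\xi$ be the time-one flow of $\sum_i\xi_iX_i$. On a small closed ball $Q$ around $0$, the maps $\xi\mapsto\phi_\xi(a)$, $a\in\partial\M$, are submersions into $\partial\M$. By compactness, for every Borel $F\ge0$,
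\begin{equation}\label{eq:flow}
 \fint_QF(\phi_\xi(a))\dif\xi\le C\int_{\partial\M}F\qquad\text{for all }a\in\partial\M .
\end{equation}
Integrating over $\Sigma_0^n$ in its equilateral realization, define
\[
 e_n(\xi)=n^{1-m}\int_{\Sigma_0^n}w\circ\phi_\xi,\qquad
 r_n(\xi)=\int_{\partial\M}|u\circ\phi_\xi\circ P_n-u\circ\phi_\xi| .
\]
By \eqref{eq:flow}, the mean of $e_n$ is at most $C\int w$. The mean of $r_n$ tends to $0$. This is clear if $u$ is continuous, since $P_n$ moves points by at most $C/n$. In general, by \eqref{eq:flow}, replacing $u$ by a continuous $v\colon\partial\M\to\R^\nu$ changes this mean by at most $C\|u-v\|_{L^1}$. We can thus choose $\xi_n\in Q$ with $e_n(\xi_n)\le C\int w$ and $r_n(\xi_n)\to0$.

The path $\sigma=\phi_{\xi_n}|_{\Sigma^n}$ has $|\sigma|_{\Lip}\le C/n$. By Lemma~\ref{le:gamma}, $\gamma\le C$ and $|\sigma|_{\Lip}\sup d_0\le\delta_0$, with $\delta_0$ depending only on $\M$ and $p$. So (ii) gives a map $V_n$ with trace $u\circ\phi_{\xi_n}$ and energy at most $Cn^{m-p}\int w$. Viewed on the mesh inside $\M$, it has energy at most $Cn^{m-k}\int w$. By Lemma~\ref{le:proj}, the map $U_n=V_n\circ P_n\circ\phi_{\xi_n}^{-1}$ satisfies
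\[
 \int_\M|DU_n|^p\le C\int_{\partial\M}w,\qquad \|\tr U_n-u\|_{L^1(\partial\M)}\le Cr_n(\xi_n)\to0 .
\]
Lemma~\ref{le:limit} gives $U$.
\end{proof}

\section{The range of the parameter \texorpdfstring{$\lambda$}{lambda}}\label{s:sharp}

This section is not needed for the proofs above. The idea is that, in a binary tree, going up by $s$ levels reveals as many leaves as a ball of radius $2s$ contains. A small mass of $\Sigma_0$ placed on the ancestors therefore keeps $\gamma^2$ bounded.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Since $\gamma^\lambda$ is non-decreasing in $\lambda$, we may assume $\lambda=2$. Here constants depend only on $p$. For a large integer $n$, set
\[
 p'=\frac p{p-1},\qquad b=\lceil2^{np'}\rceil,\qquad J=nb,\qquad q=2^J .
\]

\textsc{Step 1. A graph.} Take a complete binary tree with its leaves at height $0$ and its root at height $J$. Hang from each leaf a chain of $b$ edges, going down to height $-b$. Glue two copies of this tree along corresponding lowest points. The resulting graph $G$ has degree at most $3$ and at most $Cb2^J$ edges. If $v$ has height $j\ge0$, then
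\begin{equation}\label{eq:count}
 \text{at most $C2^{(j+r)/2}$ vertices are within distance $r$ of $v$.}
\end{equation}
Indeed, folding the two copies together does not increase distances, so we may count in one tree. There, such a vertex of height $t$ descends from the ancestor of $v$ of height $\min(J,\lfloor(r+j+t)/2\rfloor)$. This leaves at most $2^{(r+j-|t|)/2}$ possibilities, and we sum over $t$.

\textsc{Step 2. The complexes.} Give the edges of $G$ length $q$, and let $\Delta$ be a $(k-1)$--simplex. For each edge $e$, cut the \emph{tube} $e\times\Delta$ into $q$ prisms by the \emph{sections} $\{x\}\times\Delta$ at integer points. Triangulate all prisms in the same way with respect to height, without new vertices. This defines $\Sigma$, which is bi-Lipschitz equivalent to $G\times\Delta$ with uniform constants.

All tubes are isometric. Let $\ell$ be the distance between the two ends of a tube. Then $\ell$ is comparable to $q$, so $\ell\ge J$ for large $n$, and a tube has diameter and measure at most $C\ell$. Suppose that $y$ and $y'$ lie in tubes ending at vertices that are $r$ edges apart. Then
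\begin{equation}\label{eq:dist}
 d^\Sigma(y,y')\ge(r-C_0)\ell,\qquad\text{and}\qquad d^\Sigma(y,y')\le(r+C_0)\ell\quad\text{if }r\le J .
\end{equation}
This is because a curve between the sections at these vertices must cross $r$ tubes, while passing from one tube to the next costs a length at most $1$. Set
\[
 \omega_j=\Bigl\lceil\frac{2^j}{n^2j}\Bigr\rceil\quad(n\le j<J),\qquad \omega_J=\Bigl\lceil\frac{2^J}{n}\Bigr\rceil .
\]
For each vertex $v$ of height $j\ge n$, choose one tube going down from $v$ and put its top $\omega_j\le q$ sections into $\Sigma_0$, starting with the section at $v$. Since $\log J\le Cn$,
\begin{equation}\label{eq:mass}
 |\Sigma_0|\le C\sum_{j=n}^J2^{J-j}\omega_j\le C2^J\Bigl(\frac{\log J}{n^2}+2^{-n}+\frac1n\Bigr)\le\frac{C2^J}{n}.
\end{equation}

\textsc{Step 3. We have $\gamma^2_{\Sigma_0,\Sigma}\le C$.} Let $z$ belong to a section attached to a vertex $v$ of height $j\ge n$, and write $\delta=s\ell$. If $s\le C_0+2$, the bound on the degree gives $|B_{2\delta}(z)|\le C\min(\delta,\delta^k)$. Since $|\Sigma_0\cap B_\delta(z)|\ge c\min(1,\delta^{k-1})$, the ratio in \eqref{eq:gamma} is bounded.

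Let now $s>C_0+2$. By \eqref{eq:count} and \eqref{eq:dist},
\[
 |B_{2\delta}(z)|\le C\ell\min(2^{j/2+s},\,b2^J).
\]
By \eqref{eq:dist} again, $B_\delta(z)$ contains the $\omega_i$ sections attached to the ancestor of $v$ of height $i=\min(J,j+\lfloor s-C_0\rfloor-1)$. If $i<J$, then $\omega_i\ge c2^{j+s}/(n^2(j+s))$. As $j\ge n$, the ratio is then at most
\[
 Cn^22^{-j/2}\,\frac{j+s}{s}\le Cj^2(j+1)2^{-j/2}\le C .
\]
If $i=J$, the ratio is at most $Cn\min(2^{j/2+s},b2^J)/(s2^J)$. This is bounded by $Cnb/J=C$ when $s\ge J/4$, and by $Cn2^{-J/4}\le C$ when $s<J/4$.

\textsc{Step 4. Conclusion.} Let $a,a'\in\partial\R^m_+$ be points where $w$ is finite. Let $\sigma$ be independent of the variable in $\Delta$, equal to $a$ above height $0$ in the first tree, equal to $a'$ above height $0$ in the second, and affine along the connecting chains. Then $|\sigma|_{\Lip}\le C|a-a'|/(qb)$. By (ii), Step 3 and \eqref{eq:mass}, there is $V$ with trace $u\circ\sigma$ and
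\begin{equation}\label{eq:upper}
 \int_\Sigma|DV|^p\le C\,\frac{2^J}{n}\,\frac{|a-a'|^{p-1}}{(qb)^{p-1}}\,\bigl(w(a)+w(a')\bigr).
\end{equation}
The average $\bar V$ of $V$ over $\Delta$ is continuous on $G$ and satisfies $\int_G|\bar V'|^p\le C\int_\Sigma|DV|^p$. At height $n$, it equals $u(a)$ in the first tree and $u(a')$ in the second.

Through each of the $2^J$ lowest points passes an arc that climbs to height $n$ in both trees. Let $N(x)$ be the number of these arcs through $x\in G$. Almost everywhere, $N=1$ below height $0$ and $N\le2^n$ above it. Integrating $N^{p'-1}$ along each arc, we get
\[
 \int_GN^{p'}\le2^J\cdot2q\,\bigl(b+n2^{n(p'-1)}\bigr)\le4\cdot2^Jqb .
\]
Since $2^J|u(a)-u(a')|\le\int_GN|\bar V'|$, H\"older's inequality yields
\[
 \int_\Sigma|DV|^p\ge c\,\frac{2^J}{(qb)^{p-1}}\,|u(a)-u(a')|^p .
\]
Comparing with \eqref{eq:upper} and letting $n\to\infty$, we find $u(a)=u(a')$. As $w$ is finite almost everywhere, the proof is complete.
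\end{proof}

\begin{remark}\label{rem:two}
Define $\tilde\gamma$ as in \eqref{eq:gamma}, but allow the ball in the denominator to be centered at any point of $\Sigma_0\cap B_\delta(z)$. With $\tilde\gamma$ in place of $\gamma$, Theorems \ref{th:half} and \ref{th:global} hold for every $\lambda>1$.

Indeed, the bounds in the proof of Lemma~\ref{le:gamma} do not depend on the centers. Lemma~\ref{le:cover} is replaced by the following form of the averaging in \cite{MVS}. For $y\in Z^{(\lambda-1)\delta}$, choose measurably $y_0\in Z$ with $d^\Sigma(y,y_0)<(\lambda-1)\delta$. If $z\in\Sigma_0\cap B_\delta(y_0)$, then $z\in Z^\delta$ and $y\in B_{\lambda\delta}(z)$. Hence
\[
 |Z^{(\lambda-1)\delta}|=\int_{Z^{(\lambda-1)\delta}}\int_{\Sigma_0\cap B_\delta(y_0)}\frac{\dif z\dif y}{|\Sigma_0\cap B_\delta(y_0)|}
 \le\int_{\Sigma_0\cap Z^\delta}\int_{B_{\lambda\delta}(z)}\frac{\tilde\gamma\delta\dif y\dif z}{|B_{\lambda\delta}(z)|}
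 =\tilde\gamma\delta\,|\Sigma_0\cap Z^\delta| .
\]
The rest of the proof is unchanged, with $\lambda-1$ in place of $\lambda-2$.
\end{remark}

\end{document}
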